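# Return-time sets along intersective polynomial mappings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergelson, Leibman and Lesigne conjectured that congruences are the only obstruction to multiple recurrence of a $\mathbb Z^d$-action along polynomial mappings $P_1,\dots,P_\ell:\mathbb Z^m\to\mathbb Z^d$. We prove the conjecture whenever the coordinates of the mappings satisfy no algebraic relation of degree less than $\ell$, and more generally when this holds block by block. This covers generic mappings, all three-point configurations, and all configurations with fixed directions. The main step is a sharp linearization theorem: all $\ell$-fold correlation sequences have the same averages along a polynomial mapping as along the whole lattice, up to local factors, if and only if its image lies in no hypersurface of degree at most $\ell$.

## 1. Introduction

Let $\mathbb Z^d$ act on a compact metric space $X$ by homeomorphisms $T^\gamma$. Let $P=(P_1,\dots,P_\ell)$ be a tuple of mappings $\mathbb Z^m\to\mathbb Z^d$ whose coordinates are polynomials with integer coefficients. For open $U\subseteq X$, put
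$$R_P(U)=\{n\in\mathbb Z^m:\ U\cap T^{-P_1(n)}U\cap\dots\cap T^{-P_\ell(n)}U\ne\emptyset\}.$$

For a single minimal homeomorphism, such return-time sets are governed by nilsystems. Building on [13, 24], Glasscock, Koutsogiannis, Le, Moreira, Richter and Robertson [14] showed that they agree with those of the maximal pronilfactor outside a set that is not piecewise syndetic. They used this to study which progressions the sets meet, and what happens when $P(0)\neq0$. Their theorem was refined by Kousek [19], and the conjecture on progressions that they reduced to nilsystems was proved by Ouyang, Qiu and Ye [22].

For commuting maps, nilfactors do not suffice, and it is not known for which $P$ the set $R_P(U)$ is always nonempty. Rotations on $(\mathbb Z/r\mathbb Z)^d$ show that $P$ must be *jointly intersective*: for every $r$ there is $n$ with $P_j(n)\equiv0\pmod r$ for all $j$. We write $\mathbb E_n$ for the limit of averages along Følner sequences.

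**Conjecture 1.1** (cf. [5, Conjecture 6.3]). *If $P$ is jointly intersective, then for every probability preserving $\mathbb Z^d$-action and every set $A$ with $\mu(A)>0$,*
$$\mathbb E_n\,\mu\big(A\cap T^{-P_1(n)}A\cap\dots\cap T^{-P_\ell(n)}A\big)>0.$$

This holds when $P(0)=0$, by Bergelson and Leibman [3], and when $d=1$ [5]. Later work treats *fixed directions*, meaning $P_j=p_jv_j$ with scalar polynomials $p_j$ and $v_j\in\mathbb Z^d$. In that setting Frantzikinakis and Kuca proved the conjecture for linearly independent $p_j$ [9] and for $\ell=2$ [10]. Frantzikinakis and Sclosa proved it for pairwise independent $p_j$ [11]. Our aim is to treat mappings whose direction varies with $n$.

### 1.1. The main result

A polynomial mapping $q:\mathbb Z^m\to\mathbb Z^D$ is *free up to degree $s$* if $Q\circ q\neq0$ for every nonzero $Q\in\mathbb Q[v_1,\dots,v_D]$ of degree at most $s$. A space of polynomials is free up to degree $s$ if a basis of it is.

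For $C\subseteq\{1,\dots,\ell\}$, let $V_C$ be the rational span of the coordinates of the $P_j$ with $j\in C$. Call $P$ *blockwise free* if $\{1,\dots,\ell\}$ can be partitioned into blocks $C$ so that the spaces $V_C$ have pairwise zero intersection and each $V_C$ is free up to degree $|C|-1$.

**Theorem A.** *Conjecture 1.1 holds for every blockwise free tuple $P$.*

Relations involving several blocks are unrestricted. The span of a jointly intersective family contains no nonzero constant, so the theorem includes the following cases.

1. **Three points.** If $\ell=2$, the hypothesis is automatic, with one block.
2. **Generic mappings.** Let $p\in\mathbb Z[n]$ be intersective, and let $P_j=A_jq$ for arbitrary integer matrices $A_j$, where the $D$ coordinates of $q$ are multiples of $p$. Freeness up to degree $\ell-1$ is a Zariski open condition on $q$. It is nonempty once the degree bound is large, since it holds when $\deg q_i=\ell^{\,i}\deg p$.
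3. **Fixed directions.** Take as blocks the classes of proportional polynomials. This gives the conjecture in the form stated in [10, 11].

We do not prove Conjecture 1.1 in full. The first case left open is $\ell=3$ with a quadratic relation among the coordinates; see Section 6.

### 1.2. Linearization

The source of the hypothesis is our second result. An *$\ell$-fold correlation sequence* on $\mathbb Z^D$ is a sequence
$$a(v)=\int f_0\cdot T_1^vf_1\cdots T_\ell^vf_\ell\,d\mu,$$
where $T_1,\dots,T_\ell$ are commuting $\mathbb Z^D$-actions and the $f_j$ are bounded.

**Theorem B.** *Let $q:\mathbb Z^m\to\mathbb Z^D$ be a polynomial mapping. The identity*
$$\mathbb E_n\,a(q(n))=\lim_{N\to\infty}\frac1{(N!)^m}\sum_{r\bmod N!}\mathbb E_v\,a\big(N!\,v+q(r)\big)\tag{1.1}$$
*holds for all $\ell$-fold correlation sequences if and only if $q$ is free up to degree $\ell$.*

Thus a curve of large degree, however sparse in $\mathbb Z^D$, can stand in for the whole lattice. The case $m=D=1$, $\ell=2$ is due to Frantzikinakis and Kuca [10].

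### 1.3. Applications

**Corollary C.** *For blockwise free $P$, the following are equivalent.*

1. *$P$ is jointly intersective.*
2. *$R_P(U)$ is syndetic for every minimal $\mathbb Z^d$-system and every nonempty open $U$.*
3. *Every subset of $\mathbb Z^d$ of positive upper Banach density contains a configuration $x,\,x+P_1(n),\dots,x+P_\ell(n)$.*

Theorem A gives (2) through an invariant measure, and (3) through the correspondence principle. Finite rotations give the converses. Applied to $n\mapsto P(kn+j)$, the corollary determines the progressions that meet all the sets $R_P(U)$.

### 1.4. Outline

Section 3 proves a localization theorem for arbitrary polynomial configurations. Section 4 deduces Theorem B, and Section 5 proves Theorem A.

We borrow several ideas. Lemma 2.1 is a form of the dual–difference interchange [23], and we use it in the spirit of seminorm smoothing [9]. Lemma 2.2 is the relative version [7] of Tao–Ziegler concatenation [26]. Lemma 4.2 follows the extensions of Host [17], Austin [2], Leng [21] and Frantzikinakis–Kuca [10]. Section 5.1 follows the strategy of [11], which runs the Furstenberg–Katznelson induction [12] with nil-Bohr returns in place of a coloring theorem. Section 5.2 adapts the removal argument of Tao [25] and Austin [1].

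## 2. Preliminaries

A *system* is a measure preserving action of an abelian group $\Gamma$ on a standard probability space. Unless we say otherwise, $\Gamma$ is free of finite rank and functions are real and bounded. Factors are invariant $\sigma$-algebras. We write $f\in\mathcal Y$ if $f$ is $\mathcal Y$-measurable, and $f\perp\mathcal Y$ if $E(f|\mathcal Y)=0$. The factor of $K$-invariant sets is $I(K)$. A subgroup $H$ is *saturated* if $\Gamma/H$ is torsion free.

Polynomial multiple averages converge, with a limit independent of the Følner sequence [27, 28]. Hence iterated limits of such averages equal joint limits [4]. We call this *Fubini's principle*.

### 2.1. Box seminorms

Let $X^{[K]}=X\times_{I(K)}X$, with the diagonal action. For a list $\mathbf v=(K_1,\dots,K_s)$ of subgroups, iteration gives the *cube* $X^{[\mathbf v]}$, with coordinates $x_\omega$, $\omega\in\{0,1\}^s$. Put
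$$f^{[\mathbf v]}=\prod_\omega f(x_\omega),\qquad \|f\|_{\mathbf v}=\Big|\int f^{[\mathbf v]}\Big|^{1/2^s}.$$
A *dual function* is a function $E\big(\prod_{\omega\ne0}f_\omega(x_\omega)\,\big|\,x_0\big)$, written $\mathcal D_{\mathbf v}f$ when all $f_\omega=f$. A *face transformation* applies an element of $K_j$ to the coordinates with a given value of $\omega_j$. We write $K^s$ for $s$ copies of $K$, and $H+\mathbf v$ for the list $(H+K_j)_j$.

The first three facts below are standard [6, 17, 26].

* **(B1)** The order of the list is immaterial, face transformations preserve the measure, and the Gowers–Cauchy–Schwarz inequality holds. Also $\|f^{[\mathbf v]}\|_{\mathbf u}=\|f\|_{\mathbf v,\mathbf u}^{2^{|\mathbf v|}}$.
* **(B2)** Lengthening the list or shrinking an entry does not decrease the seminorm. For lists of length at least two, changing an entry by finite index does not affect its vanishing. If $f$ is $H$-invariant, then $\|f\|_{\mathbf v}=\|f\|_{H+\mathbf v}$.
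* **(B3)** Dual functions span a dense subspace of $L^2(Z_{\mathbf v})$ for a factor $Z_{\mathbf v}$, and $\|f\|_{\mathbf v}=0$ if and only if $f\perp Z_{\mathbf v}$.
* **(B4)** Conditional expectation on $Z_{\mathbf v}$ commutes with conditional expectation on any factor $\mathcal Y$, and $Z_{\mathbf v}(\mathcal Y)=Z_{\mathbf v}\cap\mathcal Y$.

For (B4), decompose $g\in\mathcal Y$ by (B3) inside $\mathcal Y$. Both parts keep their descriptions in $X$, so the projection onto $Z_{\mathbf v}$ preserves $L^2(\mathcal Y)$.

Put $Z(K)=\bigvee_sZ_{K^s}$. Given a saturated $H\neq\Gamma$, an *$H$-list* is a list of subgroups none of which is contained in $H$. Put $Z^H_{\mathbf c}=\bigvee_{\mathbf w}Z_{\mathbf c,\mathbf w}$, the join over nonempty $H$-lists $\mathbf w$, and write $Z^H$ when $\mathbf c$ is empty. These joins are directed, so (B4) holds for them too.

**Lemma 2.1.** *Let $\mathcal A$ be a factor and $F=E(G|\mathcal A)$. If $\mathbf u$ is nonempty and $\|F\|_{\mathbf v,\mathbf u}>0$, then $\int G^{[\mathbf v]}\,\mathcal D_{\mathbf u}(F^{[\mathbf v]})\neq0$.*

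*Proof.* Since $\mathcal D_{\mathbf v,\mathbf u}F\in\mathcal A$, we have $\int G\,\mathcal D_{\mathbf v,\mathbf u}F>0$. On $X^{[\mathbf u]}$ let $\Theta=G(x_0)\prod_{\eta\ne0}F(x_\eta)$. The last integral is an integral over $(X^{[\mathbf u]})^{[\mathbf v]}$, with $\Theta$ at one vertex and $F^{[\mathbf u]}$ at the others. By Gowers–Cauchy–Schwarz, $\int\Theta^{[\mathbf v]}\neq0$. After reordering the list, this is the claim. ∎

**Lemma 2.2.** $Z_{\mathbf p,H}\cap Z_{\mathbf p,\mathbf w}\subseteq Z_{\mathbf p,H+\mathbf w}$.

*Proof.* By (B4) we may assume that $X$ is the factor on the left. We show $\|f\|_{\mathbf p,H+\mathbf w}>0$ for $f\ne0$.

On $X^{[\mathbf p]}$, let $\mathbf S$ list the groups of face transformations that move the vertex $0$, and adjoin them to the diagonal action. Every other vertex is fixed by an entry of $\mathbf S$. On the vertex $0$, the list $\mathbf S$ acts as $\mathbf p$. So $Z_{\mathbf S,\mathbf w}$ is the whole cube.

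The function $U=E(f^{[\mathbf p]}|I(H))$ is nonzero, so $\|U\|_{\mathbf S,H+\mathbf w}=\|U\|_{\mathbf S,\mathbf w}>0$. By (B4), $f^{[\mathbf p]}\not\perp Z_{\mathbf S,H+\mathbf w}$. This factor contains every vertex other than $0$. Hence $f(x_0)\not\perp Z_{\mathbf S,H+\mathbf w}$, as required. ∎

**Lemma 2.3.** *Let $\mathcal H$ be a family of proper saturated subgroups. If $F\in Z^H_{\mathbf c}$ for all $H\in\mathcal H$, then $F\in\bigvee_{\mathbf K}Z_{\mathbf c,\mathbf K}$, where $\mathbf K$ ranges over lists of saturated subgroups outside $\mathcal H$.*

*Proof.* By (B4) we may assume that $F$ is orthogonal to this join. Suppose $F\ne0$. Then $F\not\perp Z_{\mathbf c,\mathbf K}$ for $\mathbf K=(0,0)$.

Any list of saturated subgroups with this property has the form $(\mathbf v,H)$ with $H\in\mathcal H$. The projection $F'$ of $F$ to $Z_{\mathbf c,\mathbf v,H}$ lies in $Z_{\mathbf c}^H$. So it has a nonzero projection $F''$ to $Z_{\mathbf c,\mathbf w}$ for some $H$-list $\mathbf w$. By Lemma 2.2, $F''\in Z_{\mathbf c,\mathbf v,H+\mathbf w}$, and $\int FF''>0$.

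After saturating, we have replaced $H$ by finitely many subgroups of larger rank and kept the property. Such replacements cannot continue forever, a contradiction. ∎

### 2.2. Nilsystems

A *pronilsystem* is an inverse limit of nilsystems. A *nilsequence* is a continuous function evaluated along an orbit in a pronilsystem. We use three results.

* **(N1)** For an ergodic action of $K\cong\mathbb Z^r$, the factor $Z_{K^{s+1}}$ is a minimal $s$-step pronilsystem. For $s\ge1$ it is an extension of $Z_{K^s}$ by a compact group of automorphisms [15, 18]. Topological factors of such systems are again pronilsystems [16].
* **(N2)** For a polynomial orbit in a nilmanifold there is $W$ such that, along each residue class modulo $W$ and each subclass of it, the orbit is equidistributed in one connected subnilmanifold. In a connected nilmanifold $Y=G/\Lambda$, a polynomial orbit is equidistributed if its projection to the torus $[G^\circ,G^\circ]\backslash Y$ is [20].
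* **(N3)** If $p_1,\dots,p_r$ are jointly intersective, every point $y$ of a nilmanifold lies in the closure of $\{a_1^{p_1(n)}\cdots a_r^{p_r(n)}y\}$ [5].

Dual functions for the list $K^{s+1}$ are continuous on the pronilsystem in (N1). This is clear for continuous functions on a nilsystem. The general case follows because Hölder's inequality on the fibers over $x_0$ turns $L^{2^{s+1}}$ approximation into uniform approximation.

## 3. A localization theorem for polynomial configurations

### 3.1. The polynomial hull

Let $\mathbf t=(t,t_1,t_2,\dots)$ be variables. The *hull* of $X$ is the space $\hat X=X^{\Gamma[\mathbf t]}$ with the measure determined by
$$\int\prod_i(f_i)_{Q_i}=\mathbb E_{\mathbf n}\int\prod_iT^{Q_i(\mathbf n)}f_i\,d\mu .$$
Here $f_Q$ denotes $f$ evaluated at the coordinate $Q$. The group $\Gamma[\mathbf t]$ acts by $T^Pf_Q=f_{P+Q}$. The substitution $t\mapsto t+1$ defines a measure preserving map $\sigma$, which commutes with $\Gamma$. Fubini's principle gives two identifications.

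* **(H1)** For a list $\mathbf v$ of subgroups of $\Gamma$, the cube $\hat X^{[\mathbf v]}$ is the hull of $X^{[\mathbf v]}$.
* **(H2)** Averaging translates $\sigma^{\omega\cdot h}\Phi_\omega$ over $h\in\mathbb Z^s$ amounts to substituting $t+\omega\cdot\mathbf t'$ for $t$ in $\Phi_\omega$, where $\mathbf t'$ consists of unused variables. In particular, the $\sigma^s$-cube of the factor generated by finitely many variables is a factor of $\hat X$.

For a saturated $H\ne\Gamma$ and $P\in\Gamma[t]$, let $\mathcal A_H(P)$ be generated by the coordinates in the *$H$-class* $P+H[t]+\Gamma$. It is $\Gamma$-invariant.

**Theorem 3.1.** *Let $P_0,\dots,P_k\in\Gamma[t]$ lie in distinct $H$-classes, and let $F_j\in\mathcal A_H(P_j)$. If $F_0\perp Z^H$, then $\int F_0\cdots F_k=0$.*

We use two known consequences of PET induction.

* **(P1)** Let $P_1,\dots,P_k\in\Gamma[n]$ be nonconstant, with leading coefficients $v_j$. There is $s$ such that $\mathbb E_n\int f_0\prod_jT^{P_j(n)}f_j=0$ whenever $\|f_0\|_{\langle v_1\rangle^s,\dots,\langle v_k\rangle^s}=0$ [6, Theorem 2.5].
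* **(P2)** Let $b(n)=\int\prod_jT^{P_j(n)}f_j$ with $|f_j|\le1$. There are $s$ and $C$, depending only on the polynomials, such that $\big|\frac1M\sum_{n\le M}w(n)b(n)\big|\le C\|w\|_{U^s[M]}+o(1)$ for every bounded sequence $w$ [8, Lemma 3.5].

### 3.2. Two lemmas

**Lemma 3.2.** $\mathcal A_H(0)\cap Z(H)\subseteq Z(\sigma)$.

*Proof.* By (B3) and (B4), it suffices to treat a dual function $D$, for a list $H^N$, of products $\prod_i(f_{\omega,i})_{Q_i}$ with $Q_i\in H[t]$. Let $W$ be a polynomial in functions $g_Q$ with $Q\in\Gamma[t]$. Let $W(x,n)$ result from replacing each $g_Q$ by $g(T^{Q(n)}x)$. By (H1),
$$\int DW=\mathbb E_n\int W(x,n)\,b_x(n)\,d\mu(x),\qquad b_x(n)=\int\prod_{\omega\ne0}\prod_if_{\omega,i}(T^{Q_i(n)}x_\omega)\,d\mu_x ,$$
where $\mu_x$ is the cube measure conditioned on $x_0=x$.

For $\omega\neq0$, the map $T^{Q_i(n)}$ acts on $x_\omega$ as a face transformation that fixes $x_0$, and so preserves $\mu_x$. Thus (P2) applies to $b_x$. Integrate in $x$. The cubes in $[M]$ form a Følner sequence, so we obtain $|\int DW|\le C\|W\|_{\sigma^s}$. By density this holds for every $W$ involving only $t$. Hence $D\in Z_{\sigma^s}$. ∎

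Let $\mathcal B$ be generated by the functions $T^PV$, where $V\in Z(\sigma)$ and $P\in\Gamma[\mathbf t]$ has positive degree in $t$, with leading $t$-coefficient a constant in $\Gamma\setminus H$.

**Lemma 3.3.** *If $G\in\mathcal B$ involves only $t$, then $E(G|Z(\sigma))\in Z^H$.*

*Proof.* We first show that a $\sigma$-invariant function $U$ which correlates with $\mathcal B$ is not orthogonal to $Z^H$. By approximation and (B4), we may assume $\int U\prod_jT^{P_j}V_j\ne0$, where each $V_j$ is a dual function along $\sigma$ and finitely many variables occur.

By (H2), replace each $V_j$ by a product $\prod_{\omega\ne0}\Phi_\omega(t+\omega\cdot\mathbf t')$, with fresh variables for each $j$. On each term of such a product, $\sigma$ acts as the shift in one fresh variable. These shifts fix $U$ and commute with every $T^P$ that involves only old variables. After relabeling, we have $\int U\prod_jF_j\ne0$ with
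$$\sigma^nF_j=T^{P_j(t+n)-P_j(t)}\,\tau_j^n\,F_j ,$$
where $\tau_j$ is a fresh shift.

Apply $\sigma^n$ to the integrand and average over $n$. The result is a polynomial average for an abelian group. Its leading coefficients act on $U$ and its translates as elements of $\Gamma\setminus H$. So (P1) gives $U\not\perp Z^H$.

Now take $G$ as in the statement. By (B4) we may assume $G\perp Z^H$, and we must show $G\perp Z(\sigma)$. Otherwise $F=E(G|Z_{\sigma^a})\ne0$ for some $a$. Let $b$ be least such that $\|F\|_{\sigma^b,\mathbf w}>0$ for some, possibly empty, $H$-list $\mathbf w$. Since $F\perp Z^H$, we have $b\ge1$.

Apply Lemma 2.1 to the group $\Gamma\times\langle\sigma\rangle$, with $\mathbf v=(\sigma^{b-1},\mathbf w)$ and $\mathbf u=(\sigma)$. It shows that $U=E(F^{[\mathbf v]}|I(\sigma))$ correlates with $G^{[\mathbf v]}$. By (H1) and (H2), these are functions on the hull of $X^{[\mathbf w]}$. There $G^{[\mathbf v]}\in\mathcal B$, because the substitutions in (H2) commute with $\sigma$ and preserve leading $t$-coefficients.

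So $\|U\|_{\mathbf w'}>0$ for an $H$-list $\mathbf w'$. By (B4) and (B1), $\|F\|_{\sigma^{b-1},\mathbf w,\mathbf w'}>0$. This contradicts the choice of $b$. ∎

### 3.3. Proof of Theorem 3.1

We induct on the rank of $H$, for all systems at once.

*Step 1.* Let $\mathcal A=\mathcal A_H(P)$, let $G$ be measurable with respect to the other $H$-classes, and suppose $F=E(G|\mathcal A)\ne0$. We claim that $\|F\|_{\mathbf v,H^N}>0$ for some $N\geq1$ and some $H$-list $\mathbf v$.

Let $H'\subsetneq H$ be saturated, and put $G'=G-E(G|Z^{H'})$. By (B4), $G'$ is also measurable with respect to the other $H$-classes. Take functions $F_i$ belonging to distinct $H'$-classes inside $\mathcal A$. The induction hypothesis gives
$$\int G'\prod_iF_i=\int G'\prod_iE(F_i|Z^{H'})=0.$$
Hence $G'\perp\mathcal A$, and so $F\in Z^{H'}$. The claim follows from Lemma 2.3, applied to the family of all such $H'$.

*Step 2.* Suppose that $F_0\perp Z^H$ but $\int F_0\cdots F_k\ne0$. Fix $j\geq1$, and apply Step 1 to $G=\prod_{i\neq j}F_i$ and $F=E(G|\mathcal A_H(P_j))$. By Lemma 2.1 and (H1), we obtain another counterexample on $X^{[\mathbf v]}$. In it, $F_j$ is replaced by $\mathcal D_{H^N}(F^{[\mathbf v]})\in Z(H)$, and every other $F_i$ by $F_i^{[\mathbf v]}$.

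Indeed, $F_0^{[\mathbf v]}\perp Z^H$ by (B1), because $\mathbf v$ is an $H$-list. Functions that were in $Z(H)$ remain so. Doing this for each $j$, we may assume $F_1,\dots,F_k\in Z(H)$. By (B4), we may then replace $F_0$ by $E(F_0|Z(H))$.

*Step 3.* Write $\Gamma=H\oplus\Gamma'$. After applying $T^{-P_0}$ and changing representatives, we have $P_0=0$, and the other $P_j$ are nonconstant elements of $\Gamma'[t]$. By Lemma 3.2, $F_0\in Z(\sigma)$ and $F_j=T^{P_j}V_j$ with $V_j\in Z(\sigma)$. Hence $F_1\cdots F_k\in\mathcal B$, and Lemma 3.3 gives $\int F_0\cdots F_k=0$. This is a contradiction. ∎

## 4. Linearization

### 4.1. A seminorm estimate

Let $A_i:\mathbb Z^D\to\Gamma$ ($i\in I$) be homomorphisms. Fix $i_0\in I$, and let $\mathbf c$ list the images of $A_{i_0}-A_i$ for $i\ne i_0$. Repeated use of van der Corput's inequality bounds $|\mathbb E_v\int\prod_iT^{A_iv}f_i|$ by a constant times $\|f_{i_0}\|_{\mathbf c}$ [17]. So Theorem B for $\ell=|I|-1$ has the following consequence. If $q$ is free up to degree $|I|-1$, then
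$$\|f_{i_0}\|_{W\mathbf c}=0\ \text{ for all }W\in\mathbb N\quad\Longrightarrow\quad\mathbb E_n\int\prod_iT^{A_iq(n)}f_i=0.\tag{4.1}$$
Call a polynomial mapping *$H$-close* if its difference with $A_{i_0}q$ takes values in one coset of $H$.

**Proposition 4.1.** *Assume Theorem B for $\ell<k$, and let $q$ be free up to degree $k-1$. Let $K\le\Gamma$, let $P_j$ ($j\in J$) be further polynomial mappings, and let $g_j$ be functions. Suppose that for every saturated $H\not\supseteq K$:*

1. *at most $k$ of the mappings $A_iq$ are $H$-close;*
2. *$g_j\in Z^H$ whenever $P_j$ is $H$-close.*

*If $\|f_{i_0}\|_{\mathbf c,K^s}=0$ for all $s$, then*
$$\mathbb E_n\int\prod_{i\in I}T^{A_iq(n)}f_i\prod_{j\in J}T^{P_j(n)}g_j\,d\mu=0.$$

*Proof.* We first reduce to $m=1$. Put $\kappa(t)=(t,t^M,\dots,t^{M^{m-1}})$ with $M$ large. For every $n$, the substitution $p\mapsto p(n+\kappa(t))$ is injective on polynomials of degree less than $M$, so it preserves the hypotheses. By Fubini's principle, the average is the average over $n$ of the resulting averages in $t$.

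The average is a linear functional of $f_{i_0}$, represented by a bounded function $\Delta$. Fix a saturated $H\not\supseteq K$. We claim that $\Delta\in Z_{\mathbf c}^H$.

Let $f_{i_0}\perp Z^H_{\mathbf c}$. Let $S$ index the $H$-close mappings $A_iq$, and put $F=\prod_{i\in S}(f_i)_{A_iq}$ on the hull. For a nonempty $H$-list $\mathbf w$, (H1) gives
$$\|F\|_{\mathbf w}^{2^{|\mathbf w|}}=\mathbb E_n\int\prod_{i\in S}T^{A_iq(n)}f_i^{[\mathbf w]}.$$
This vanishes by (4.1), (B1) and (B2). So $F\perp Z^H$. By hypothesis 2, this remains true after multiplying $F$ by the $H$-close terms $(g_j)_{P_j}$. Theorem 3.1 now shows that the average vanishes, which proves the claim.

By Lemma 2.3 and (B2), $\Delta\in\bigvee_sZ_{\mathbf c,K^s}$. The proposition follows. ∎

### 4.2. Extensions

From now on $\Gamma=\bigoplus_j\Gamma_j$, and the indices are partitioned into blocks. Within a block, the $\Gamma_j$ are copies of one lattice $\mathbb Z^D$, and $T_j$ denotes the action of $\Gamma_j$. For $i,j$ in a block, $\Gamma_{ij}$ is the subgroup acting by $T_i^vT_j^{-v}$. For a nonempty subset $S$ of a block, $\mathcal I_S$ is the factor invariant under all $\Gamma_{ij}$ with $i,j\in S$.

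Consider data $(i,S,J,K)$, where $i\in S$, the set $J$ lies in the same block and is disjoint from $S$, and either $K=\Gamma_i$ or $K\supseteq\Gamma_{ij}$ for all $j\in J$. Put $\mathbf c=(\Gamma_{ij})_{j\in J}$ and
$$\mathcal Y=\big(Z(K)\cap\mathcal I_S\big)\vee\bigvee_{j\in J}\mathcal I_{S\cup\{j\}}.$$

**Lemma 4.2.** *Given finitely many such data, every system has an extension in which the following holds for each of them: if $u\in\mathcal I_S$ and $u\perp\mathcal Y$, then $\|u\|_{\mathbf c,K^s}=0$ for all $s$.*

*Proof.* The factors $\mathcal Y$ increase under extensions. Extend repeatedly so as to nearly maximize $\|E(u|\mathcal Y)\|_2$. In doing so, treat each datum, and each $u$ in a countable dense set at each stage, infinitely often, with errors tending to zero. In the inverse limit, no further extension increases any of these norms (compare [2]).

It therefore suffices to show that if $u\in\mathcal I_S$ and $\|u\|_{\mathbf c,K^s}>0$, then $u\not\perp\mathcal Y$ in some extension.

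Let $\tilde X$ be the $\mathbf c$-cube of the factor $\mathcal I_S$. There $u^{[\mathbf c]}$ correlates with a function $\phi\in Z_{K^s}$. Twist the diagonal action: for $j\in J$, let $\Gamma_j$ act as $T_j$ on the vertices with $\omega_j=0$ and as $T_i$ on the others. This changes the action by face transformations, and the vertex $0$ remains a factor map. For the twisted action, $\tilde X$ equals its own factor $\mathcal I_S$, and each vertex with $\omega_j=1$ lies in $\mathcal I_{S\cup\{j\}}$.

We check that $\phi\in Z(K)$ for the twisted action. If $K=\Gamma_i$, the action of $K$ is unchanged. Otherwise, let $\tilde K$ be the product of $K$, acting diagonally, with the groups of face transformations that fix the vertex $0$. Each vertex $\omega$ is fixed by a subgroup $L_\omega\le\tilde K$ with $L_\omega+K=\tilde K$. So $Z_{(L_\omega)_\omega}$ is all of $\tilde X$. Applying Lemma 2.2 $s$ times gives $\phi\in Z(\tilde K)$, and the twisted $K$ is a subgroup of $\tilde K$.

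Thus $u(x_0)$ correlates with $\phi\prod_{\omega\ne0}u(x_\omega)\in\mathcal Y$. The relatively independent joining of $X$ and $\tilde X$ over $\mathcal I_S$ is the required extension. ∎

### 4.3. Proof of Theorem B

**Lemma 4.3.** *Let $X$ be a minimal nilsystem for a group $K$. Let $a(v)=\int\prod_{j=0}^\ell T^{B_jv}f_j$, with homomorphisms $B_j:\mathbb Z^D\to K$ and continuous $f_j$. If $q$ is free up to degree $\ell$, then for all large $N$ and all $r$,*
$$\mathbb E_n\,a(q(N!\,n+r))=\mathbb E_v\,a(N!\,v+q(r)).$$

*Proof.* Let $(\gamma,v)\in K\times\mathbb Z^D$ act on $X^{\ell+1}$ by $(T^{\gamma+B_jv})_j$, and let $Y$ be the orbit closure of a diagonal point $(x,\dots,x)$. By unique ergodicity, $a(v)$ is the average over $\gamma$ of $\prod_jf_j(T^{\gamma+B_jv}x)$.

For large $N$, the subgroup $N!(K\times\mathbb Z^D)$ acts minimally on each connected component $Y^\circ$ of $Y$. Identify this subgroup with $K\times\mathbb Z^D$. The mapping $\tilde q(n)=(q(N!\,n+r)-q(r))/N!$ is free up to degree $\ell$. It suffices to prove that $(\gamma,\tilde q(n))\cdot y$ is equidistributed in $Y^\circ$ for every $y\in Y^\circ$.

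On the torus in (N2), the action is by unipotent affine maps. So a nontrivial character $\chi$ of that torus satisfies $\chi(u\cdot y)=e^{2\pi i\eta(u)}$ for a real polynomial $\eta$. Let $\bar\eta$ be $\eta$ with its coefficients reduced to $\mathbb R/\mathbb Q$. It is nonconstant, since the action is totally minimal. By (N2) and Weyl's theorem, it suffices to show that $\bar\eta(\gamma,\tilde q(n))$ is nonconstant.

The $j$-th coordinate of $Y^\circ$ is fixed by $L_j=\{(-B_jv,v):v\in\mathbb Z^D\}$. Therefore $Z_{L_0,\dots,L_\ell}$ is all of $Y^\circ$, and the corresponding complex seminorm of $\chi$ is positive. Write $\partial_h$ for the difference operator. Weyl's theorem gives
$$\partial_{h_0}\cdots\partial_{h_\ell}\,\bar\eta=0\qquad(h_j\in L_j).\tag{4.2}$$

Suppose $\bar\eta(\gamma,\tilde q(n))$ is constant. Subtracting a constant from $\bar\eta$, we may assume that it is zero. Taking differences in $\gamma$, we reach a nonzero polynomial $\xi(v)$ that does not involve $\gamma$. It still satisfies (4.2) and $\xi\circ\tilde q=0$. By (4.2), $\deg\xi\le\ell$. Applying a suitable $\mathbb Q$-linear functional to its coefficients contradicts freeness. ∎

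*Proof of Theorem B.* Suppose $q$ is free up to degree $\ell$. We induct on $\ell$, the case $\ell=0$ being trivial. Use one block $\{0,\dots,\ell\}$, with $T_0$ trivial, and put $K=\sum_{i,j}\Gamma_{ij}$.

Let $\Lambda_N(a)$ be the difference between the left side of (1.1) and the $N$-th term on the right. It is continuous in each $f_j$ for the $L^1$ norm, uniformly in $N$. We show by induction on $l=-1,0,\dots,\ell$ that $\Lambda_N(a)\to0$ whenever $f_j\in Z(K)$ for all $j>l$.

For $l=-1$, apply (N1), approximation and Lemma 4.3 on each $K$-ergodic component, and then use dominated convergence.

For $l\ge0$, pass to the extension of Lemma 4.2, with $\mathcal Y=Z(K)\vee\bigvee_{j<l}I(\Gamma_{lj})$. Apply Proposition 4.1 with $I=\{0,\dots,l\}$, $i_0=l$ and $k=\ell$. If $H\not\supseteq K$, then the $\ell+1$ mappings are not all $H$-close, and $Z(K)\subseteq Z^H$. So its hypotheses hold, both for $q$ and for each mapping $v\mapsto N!\,v+q(r)$. We may therefore replace $f_l$ by $E(f_l|\mathcal Y)$.

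By linearity and approximation, we may assume $f_l=\phi\prod_{j<l}u_j$ with $\phi\in Z(K)$ and $u_j\in I(\Gamma_{lj})$. Since $T_l^vu_j=T_j^vu_j$, each $u_j$ can be absorbed into $f_j$. This reduces us to the case $l-1$. The case $l=\ell$ is (1.1).

Conversely, let $Q\circ q=0$ with $0<\deg Q\le\ell$. Finite differences of the homogeneous parts of $Q$ give rational polynomials $Q_0,\dots,Q_\ell$ with $\sum_jQ_j(x+jv)=Q(v)$. Fix an irrational $\alpha$. Take an invariant measure on the orbit closure of $x\mapsto(\alpha Q_j(x))_j\in\mathbb T^{\ell+1}$ under the shift $S$. With $T_j^v=S^{jv}$, we obtain the complex correlation sequence $a(v)=e^{2\pi i\alpha Q(v)}$. The two sides of (1.1) are then $1$ and $0$. By multilinearity, (1.1) also fails for real functions. ∎

## 5. Proof of Theorem A

By compactness, the coordinates of the $P_j$ have a common zero $\theta\in\hat{\mathbb Z}^m$. For each block $C$, let $q_C$ be a basis of the lattice $V_C\cap\mathbb Z[n]$. Then $q_C(\theta)=0$, and $P_j=A_jq_C$ for $j\in C$, with integer matrices $A_j$. Put $q_j=q_C$ and $T_j^v=T^{A_jv}$. This places us in the setting of Section 4.2, with iterates $T_j^{q_j(n)}$.

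Evaluating at $\theta$ shows that, for distinct blocks $C$ and $C'$, the coordinates of $q_C$ and $q_{C'}$ are linearly independent modulo constants.

Choose $b_N\equiv\theta\pmod{N!}$ and a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$. Put
$$\mathbb E^\theta_n\,c(n)=\lim_{N\to\mathcal U}\mathbb E_n\,c(N!\,n+b_N).$$
Let $\lambda$ be the joining on $X^{\ell+1}$ given by
$$\int f_0\otimes\dots\otimes f_\ell\,d\lambda=\mathbb E_n^\theta\int f_0\prod_jT_j^{q_j(n)}f_j\,d\mu.$$
It suffices to prove $\lambda(A^{\ell+1})>0$, since the average in Conjecture 1.1 is then positive along a residue class.

### 5.1. Recurrence for pronilfactors

**Proposition 5.1.** *If $A_0\subseteq X$, $B_j\in Z(\Gamma_j)$ and $\mu(A_0\cap\bigcap_jB_j)>0$, then $\lambda(A_0\times\prod_jB_j)>0$.*

For a single set and $D=1$, a result of this kind is proved in [11]. The next lemma lets us avoid carrying weights through the induction.

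**Lemma 5.2.** *Let $z_j$ be a point of a minimal pronilsystem for $\Gamma_j$, and let $w_j\ge0$ be a nilsequence on $\Gamma_j$ with $w_j(0)>0$. Let $\nu$ be the distribution of $(T_j^{q_j(n)}z_j)_j$ under $\mathbb E_n^\theta$, and let $\nu^w$ be its distribution with the weight $\prod_jw_j(q_j(n))$. Both are genuine limits in $N$, and $\nu^w\ge c\nu$ on a neighborhood of $z=(z_j)_j$, for some $c>0$.*

*Proof.* The limits exist by (N2) and uniform approximation. Decreasing the $w_j$, we may assume that the weight is $F(u(n))$. Here $u(n)=(a_j^{q_j(n)}u_j)_j$ is an orbit in a nilmanifold $M$, and $F\geq0$ is continuous and positive at $u=(u_j)_j$.

Embed each pronilsystem in a countable product of nilsystems. Let $M_r$ be the product, over all $j$, of the first $r$ coordinates, and let $z^r$ be the image of $z$. By (N2) and (N3), the joint distribution on $M_r\times M$ is the Haar measure of a connected subnilmanifold $Y_r$ containing $(z^r,u)$.

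The projection from $Y_r$ to its image in $M_r$ is equivariant for a transitive Lie group. So its fiber measures vary continuously and have full support in the fibers. Hence the conditional expectation $h_r$ of $F$ on $M_r$ is continuous on that image, and $h_r(z^r)>0$.

The fibers over the points $z^r$ form a decreasing sequence of compact homogeneous submanifolds of $M$. Their dimension stabilizes, and then so does their number of components. So they are eventually equal. For such $r$, the group acting transitively on $Y_{r+1}$ also acts transitively on $Y_r$. Uniqueness of invariant measures and equivariance show that the fiber measures agree. Thus $h_r$ is eventually a fixed continuous function $h$, and $\nu^w=h\nu$. ∎

Call a factor $\mathcal Y$ *good* if Proposition 5.1 holds for all sets in $\mathcal Y$.

**Lemma 5.3.** *Let $\mathcal Y$ be good, and let $A_0,B_j\in\mathcal Y$ be as in Proposition 5.1. Let $w_j(y,v)\geq0$ be bounded and measurable. Suppose that for almost every $y$, each $w_j(y,\cdot)$ is a nilsequence with $w_j(y,0)>0$. Then*
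$$\mathbb E^\theta_n\int_{A_0}\prod_jw_j(y,q_j(n))\,1_{B_j}(T_j^{q_j(n)}y)\,d\mu(y)>0.$$

*Proof.* Choose countably many dual functions generating $\mathcal Y\cap Z(\Gamma_j)$, and let $\pi_j(y)$ record their values along the $\Gamma_j$-orbit of $y$. By (N1), for almost every $y$ the point $\pi_j(y)$ generates a minimal pronilsystem. Regard $B_j$ as a Borel set in the range of $\pi_j$, and let $\nu_y,\nu_y^w$ be the measures of Lemma 5.2.

The weighted average equals $\int_{A_0}\nu^w_y(\prod_jB_j)\,d\mu$, and likewise without weights. For continuous functions in place of the $1_{B_j}$, this is dominated convergence. It extends to Borel sets because both sides are $L^1(\mu)$-continuous in each function.

Let $O_j$ range over a countable base of open sets. Consider the set of $y$ with $\pi_j(y)\in B_j\cap O_j$ for all $j$ and $\nu_y(\prod_j(B_j\cap O_j))=0$. It belongs to $\mathcal Y$. It is null, since otherwise it would contradict goodness when taken as $A_0$.

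So for almost every $y\in A_0\cap\bigcap_jB_j$, the set $\prod_jB_j$ has positive $\nu_y$-measure in every neighborhood of $(\pi_j(y))_j$. Lemma 5.2 gives $\nu^w_y(\prod_jB_j)>0$. ∎

*Proof of Proposition 5.1.* The trivial factor is good. Suppose good factors $\mathcal Y_r$ increase to $\mathcal Y$, and take sets $A_0,B_j\in\mathcal Y$ as in the proposition. Let $A_0',B_j'$ be the sets on which their conditional probabilities given $\mathcal Y_r$ exceed $1-1/(2\ell+2)$. For large $r$ these have an intersection of positive measure, and $B_j'\in Z(\Gamma_j)$ by (B4). A union bound on the fibers over $\mathcal Y_r$ gives
$$\lambda\Big(A_0\times\prod_jB_j\Big)\ge\tfrac12\lambda\Big(A_0'\times\prod_jB_j'\Big)>0.$$
So $\mathcal Y$ is good. By Zorn's lemma and separability, there is a maximal good factor $\mathcal Y$. Suppose it is proper.

Let $\mathcal Y^0$ be the whole system. For $j=1,\dots,\ell$, proceed as follows.

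* If $Z(\Gamma_j)\cap\mathcal Y^{j-1}\subseteq\mathcal Y$, put $\mathcal Y^j=\mathcal Y^{j-1}$ and let $\mathcal W_j$ be trivial.
* Otherwise take the least $s\geq0$ for which $\mathcal W_j=Z_{\Gamma_j^{s+1}}\cap\mathcal Y^{j-1}$ is not contained in $\mathcal Y$, and put $\mathcal Y^j=\mathcal Y\vee\mathcal W_j$.

Then $\mathcal Y'=\mathcal Y^\ell$ strictly contains $\mathcal Y$. By (B4),
$$Z(\Gamma_j)\cap\mathcal Y'\subseteq\big(Z(\Gamma_j)\cap\mathcal Y\big)\vee\mathcal W_j.\tag{5.1}$$

Let $\Phi$ be a linear combination of the dual functions that generate $\mathcal W_j$, and put
$$d_\Phi(y,v)=E\big(|T_j^v\Phi-\Phi|\,\big|\,\mathcal Y\big)(y).$$
We claim that $d_\Phi(y,\cdot)$ is a nilsequence for almost every $y$. If $s=0$ or $\mathcal W_j$ is trivial, it vanishes. If $s\ge1$, minimality of $s$ shows that the conditional measure at $y$ lives on one $\Gamma_j$-ergodic component of $\mathcal Y^{j-1}$. Within the pronilsystem of (N1), it lives on one orbit $Gz$ of the compact group. Hence
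$$d_\Phi(y,v)=\int_G|\Phi(gT_j^vz)-\Phi(gz)|\,d\kappa_y(g)$$
for a probability measure $\kappa_y$. This is a continuous function of $T_j^vz$, as claimed.

We show that $\mathcal Y'$ is good, contradicting maximality. Take $A_0,B_j\in\mathcal Y'$ as in the proposition. Choose $\delta>0$ such that the conditional probability of $A_0\cap\bigcap_jB_j$ given $\mathcal Y$ exceeds $\delta$ on a set $E$ of positive measure. Put $\varepsilon=\delta/(6\ell)$.

By (5.1), $1_{B_j}$ is an $L^1$ limit of sums $\sum_k1_{C_k}\Phi_k$, where $(C_k)$ is a finite partition in $Z(\Gamma_j)\cap\mathcal Y$ and the $\Phi_k$ are as above. Use Markov's inequality and (B4), and choose one cell for each $j$. We obtain functions $\Phi_j$ and sets $B_j'\in Z(\Gamma_j)\cap\mathcal Y$ such that $A_0'=E\cap\bigcap_jB_j'$ has positive measure and
$$E\big(|1_{B_j}-\Phi_j|\,\big|\,\mathcal Y\big)<\varepsilon\quad\text{on }B_j'.$$

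Suppose $y\in A_0'$, and that $T_j^{q_j(n)}y\in B_j'$ and $d_{\Phi_j}(y,q_j(n))<\varepsilon$ for all $j$. Then the conditional probability of $A_0\cap\bigcap_jT_j^{-q_j(n)}B_j$ at $y$ is at least $\delta-3\ell\varepsilon=\delta/2$. Lemma 5.3, with $w_j=(1-d_{\Phi_j}/\varepsilon)_+$, now gives $\lambda(A_0\times\prod_jB_j)>0$. ∎

### 5.2. Removing the invariant factors

Below, $S$ ranges over nonempty subsets of blocks. For $i\in S\subseteq C$, put
$$\mathcal Y_S=\big(Z(\Gamma_i)\cap\mathcal I_S\big)\vee\bigvee_{j\in C\setminus S}\mathcal I_{S\cup\{j\}}.$$
This does not depend on $i\in S$. It suffices to prove recurrence in an extension, so we may assume the conclusion of Lemma 4.2 for all the data $(i,S,C\setminus S,\Gamma_i)$.

A superscript $(i)$ denotes the lift to the $i$-th coordinate of $X^{\ell+1}$. For $u\in\mathcal I_S$, the lifts $u^{(i)}$ with $i\in S$ agree $\lambda$-almost everywhere. We call their common value $u^\dagger$. Let
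$$\mathcal B_{i,k}=Z(\Gamma_i)\vee\bigvee_{S\ni i,\ |S|>k}\mathcal I_S,$$
and let $\mathcal G_k$ be generated by the coordinate $0$ and the lifts $\mathcal B_{i,k}^{(i)}$.

**Lemma 5.4.** *For $k\geq1$ and functions $u_S\in\mathcal I_S$ with $|S|=k$,*
$$E_\lambda\Big(\prod_Su_S^\dagger\,\Big|\,\mathcal G_k\Big)=\prod_SE(u_S|\mathcal Y_S)^\dagger.$$

*Proof.* The right side is $\mathcal G_k$-measurable. By telescoping, it suffices to prove the following. If $u\in\mathcal I_S$ and $u\perp\mathcal Y_S$, then $u^\dagger$ is orthogonal to every product of functions from the coordinate $0$, the factors $Z(\Gamma_j)^{(j)}$, and the factors $\mathcal I_{S'}^\dagger$ with $S'\not\subseteq S$.

Place each function of the last kind at a coordinate outside $S$. Fix $i\in S\subseteq C$. We apply Proposition 4.1 to the mappings $q_j(N!\,n+b_N)$, with $I=\{i\}\cup(C\setminus S)$, $i_0=i$, $K=\Gamma_i$, and $|C|$ as the bound in its first hypothesis.

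Let $H\not\supseteq\Gamma_i$ be saturated. By linear independence modulo constants, neither the zero mapping nor any mapping from another block is $H$-close. If $j\in S$ is $H$-close, then $\Gamma_{ij}\subseteq H$. Hence $\Gamma_j\not\subseteq H$, and so $Z(\Gamma_j)\subseteq Z^H$. The hypotheses therefore hold, and the required seminorms of $u$ vanish by Lemma 4.2. ∎

Let $(\mathrm R_k)$ be the following statement:

> If $A_0\subseteq X$, $A_i\in\mathcal B_{i,k}$ for $1\le i\le\ell$, and $\mu(\bigcap_{i=0}^\ell A_i)>0$, then $\lambda(\prod_{i=0}^\ell A_i)>0$.

Proposition 5.1 is $(\mathrm R_\ell)$. Since $\mathcal I_{\{i\}}$ is the whole system, $(\mathrm R_0)$ implies Theorem A. It remains to deduce $(\mathrm R_{k-1})$ from $(\mathrm R_k)$. In this step, $S$ ranges over sets of size $k$.

Let $A_i\in\mathcal B_{i,k-1}=\mathcal B_{i,k}\vee\bigvee_{S\ni i}\mathcal I_S$. Approximate each $\mathcal I_S$ by finite partitions, use martingale convergence, and choose one cell $C_S\in\mathcal I_S$ from each partition. With $C_i=\bigcap_{S\ni i}C_S$, this can be done so that the sets
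$$A_i'=\Big\{E(1_{C_i\setminus A_i}|\mathcal B_{i,k})<\tfrac1{2\ell}E(1_{C_i}|\mathcal B_{i,k})\Big\}\in\mathcal B_{i,k}$$
satisfy $\mu(A_0\cap\bigcap_iA_i')>0$. By $(\mathrm R_k)$, the event $\Omega=A_0\times\prod_iA_i'$ has positive $\lambda$-measure. It belongs to $\mathcal G_k$.

Put $c_S=E(1_{C_S}|\mathcal Y_S)$ and $C^\dagger=\bigcap_SC_S^\dagger$. By Lemma 5.4, linearity and density, every $g\in\mathcal B_{i,k-1}$ satisfies
$$E_\lambda\Big(g^{(i)}\prod_{S\not\ni i}1_{C_S}^\dagger\,\Big|\,\mathcal G_k\Big)=E(g|\mathcal B_{i,k})^{(i)}\prod_{S\not\ni i}c_S^\dagger .$$
Lemma 5.4 also gives $E(1_{C_i}|\mathcal B_{i,k})=\prod_{S\ni i}c_S$, which is positive on $A_i'$. Hence $\lambda(C^\dagger|\mathcal G_k)=\prod_Sc_S^\dagger>0$ on $\Omega$.

Taking $g=1_{C_i\setminus A_i}$, we find that on $\Omega$,
$$\lambda\big(C^\dagger\cap\{x_i\notin A_i\}\,\big|\,\mathcal G_k\big)<\tfrac1{2\ell}\,\lambda(C^\dagger|\mathcal G_k).$$
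Summing over $i$ gives $\lambda(\prod_{i=0}^\ell A_i)\geq\frac12\lambda(C^\dagger\cap\Omega)>0$. This proves Theorem A. ∎

## 6. Further discussion and open questions

### 6.1. Other rings

One might hope for a coloring proof of Conjecture 1.1 that works over any finitely generated ring. The next example rules this out, already for three points.

**Proposition 6.1.** *Let $R=\mathbb Z[t]$. There is a polynomial mapping $P:R\to R^2$ with a zero modulo every ideal of finite index, and a $5$-coloring of $R^2$ with no monochromatic configuration $x,\,x+P(m),\,x+2P(m)$.*

*Proof.* Put $n=t+t(t-1)m$ and $P(m)=(n^2-n,\ n^3-n^2)$. Every finite quotient of $R$ is a product of local rings. In each of them $t-1$ or $t$ is a unit, so $n=0$ or $n=1$ can be solved for $m$.

Consider the quadratic form $\Phi(v,w)=\int_0^1vw'\,dt$ on $R^2$. Since $n(0)=0$ and $n(1)=1$, for every $m$ we have
$$\Phi(P(m))=\int_0^1(u^2-u)(3u^2-2u)\,du=\tfrac1{60}.$$
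So the second difference of $15\Phi$ along each configuration is $1/2$. Color $x$ by the fifth of $[0,1)$ that contains the fractional part of $15\Phi(x)$. On a monochromatic configuration, the second difference would be within $2/5$ of an integer. ∎

### 6.2. The remaining cases

Freeness enters in Proposition 4.1. It ensures that an $H$-class not containing the base point behaves like a linear configuration. Otherwise, Theorem B shows that such a class can carry polynomial phases of its own, and one function may be structured along several subgroups at once. Theorem 3.1 still applies in that situation, but we cannot separate these structures.

**Question 6.2.** *Given subgroups $K_1,\dots,K_r$, does every system have an extension in which $Z_{K_1^s,\dots,K_r^s}\subseteq Z(K_1)\vee\dots\vee Z(K_r)$?*

**Question 6.3.** *Does Conjecture 1.1 hold for $\ell=3$ when the coordinates satisfy a quadratic relation?*
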